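# $K_4$-intersecting families of graphs without a computer

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berger and Zhao determined, for $t\in\{3,4\}$, the largest product of the sizes of two cross-$K_t$-intersecting families of graphs. They also proved uniqueness and stability, and showed that it is enough for the graphs to agree on a non-$(t-1)$-colorable graph. Their proof relies on a computer check of all graphs with up to nine vertices. We prove the same theorem by hand. The numerical certificates are replaced by two explicit formulas, and the computation by a few counting estimates and a table of sixteen small graphs.

## 1. Introduction

Two families $\mathcal F_1,\mathcal F_2$ of graphs on $[n]$ are *cross-$K_t$-intersecting* if $G_1\cap G_2$ contains a $K_t$ whenever $G_1\in\mathcal F_1$ and $G_2\in\mathcal F_2$. In the basic example, both families equal a *$K_t$-umvirate*, the set of all graphs containing a given copy of $K_t$.

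Simonovits and Sós conjectured in 1976 that this example is optimal when $t=3$ and $\mathcal F_1=\mathcal F_2$. Chung, Graham, Frankl, and Shearer [2] came within a factor of two. Ellis, Filmus, and Friedgut [4] proved the conjecture by Fourier analysis, and proposed extending it to two families and to larger cliques. Berger and Zhao [1] did both for $t\le4$.

Throughout, $t\in\{3,4\}$, $n\ge t$, $q=t-1$, and $M=2^{\binom t2}$.

**Theorem 1.1** (Berger and Zhao). *Let $\mathcal F_1,\mathcal F_2$ be cross-$K_t$-intersecting.*

- **(Upper bound)** $|\mathcal F_1||\mathcal F_2|\le4^{\binom n2-\binom t2}$.
- **(Uniqueness)** *Equality holds exactly when $\mathcal F_1$ and $\mathcal F_2$ are the same $K_t$-umvirate.*
- **(Stability)** *If $\epsilon>0$ and $|\mathcal F_1||\mathcal F_2|\ge(1-\epsilon)4^{\binom n2-\binom t2}$, then some $K_t$-umvirate $\mathcal T$ satisfies $|\mathcal F_i\triangle\mathcal T|\le C_t\epsilon2^{\binom n2}$ for $i=1,2$. Here $C_t$ depends only on $t$.*

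Their main result has a weaker hypothesis. The families are *cross-$t$-chromatic-agreeing* if the complement of $G_1\triangle G_2$ is never $q$-colorable for $G_1\in\mathcal F_1$ and $G_2\in\mathcal F_2$. A *$K_t$-conjunction* consists of all graphs that meet a given copy of $K_t$ in a given subgraph.

**Theorem 1.2** (Berger and Zhao). *All three parts of Theorem 1.1 hold for cross-$t$-chromatic-agreeing families, with conjunctions in place of umvirates.*

Like [1], we use the linear programming method of [4]. The difficulty is to find a dual function and bound it on every graph. In [1] this function is the expected weight of the bichromatic subgraph under a uniformly random coloring. The weight depends only on the isomorphism type of that subgraph, and the bounds are checked by computer.

We let the weight depend on the colors as well. This makes available some simple invariants built from component sizes and bridges. For $t=4$, one of them (Lemma 3.2) takes over from the large weights that [1] places on triangles and four-cycles. What remains is small enough for crude estimates. We also need neither the shifting argument nor the lemma on monotone Boolean functions used in [1]. The only substantial result we quote is the Kindler–Safra theorem, which enters, as in [1, 4], only for stability.

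In later work on a single $K_t$-intersecting family, Mani and Zhang [8] settled $t=5$, and Fang and Huang [5] settled all sufficiently large $t$. The paper [5] also gives a short proof for a single odd-cycle-intersecting family, based on monotonicity. Our uniqueness argument is a variant of the one in [5, Section 2].

**Organization.** Section 2 reduces Theorem 1.2 to the existence of a dual function. Section 3 supplies the ingredients, and Section 4 assembles and checks the two dual functions. Section 5 deduces Theorem 1.1.

## 2. Reduction to a dual function

### 2.1. Admissible functions

We identify a graph on $[n]$ with its edge set. For a real function $f$ on graphs, put $\widehat f(G)=\mathbb E_x f(x)(-1)^{|x\cap G|}$, where $x$ is a uniformly random graph.

For a coloring $\varphi:[n]\to\mathbb Z_q$, not necessarily proper, let $G_\varphi$ be the set of bichromatic edges of $G$. Call a function *admissible* if it is a linear combination of functions $G\mapsto c(G_\varphi)$, with $\varphi$ fixed and $c$ arbitrary. In particular, $G\mapsto\mathbb E_\varphi\, c(\varphi,G_\varphi)$ is admissible for every distribution of $\varphi$. The following observation is from [4] and [1].

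**Lemma 2.1.** *If $f,g$ are the indicators of cross-$t$-chromatic-agreeing families and $\mu$ is admissible, then*
$$\sum_G(-1)^{|G|}\mu(G)\widehat f(G)\widehat g(G)=0.$$

*Proof.* The functions of $G_\varphi$ are spanned by the characters $(-1)^{|G\cap B|}$ with $B\subseteq(K_n)_\varphi$. For such a character, the sum equals $\mathbb E_x f(x)g(x\triangle\overline B)$. This vanishes, because $x$ and $x\triangle\overline B$ agree exactly on the $q$-colorable graph $B$. ∎

**Proposition 2.2.** *There is a constant $k$ such that, for every $n$, some admissible $\mu$ has the following properties.*

(a) $\mu(\varnothing)=M-1$.

(b) *$|\mu(G)|\le1$ for $G\ne\varnothing$. The inequality is strict if $G$ is neither $q$-colorable nor a copy of $K_t$.*

(c) *$|\mu(G)|\le1/2$ if $|G|>k$.*

We prove this in Section 4. For stability we use the following theorem of Kindler and Safra [7]; see also [3, Section 8].

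**Theorem 2.3.** *For each $k$ there are $C,L$ with the following property. Every $f:\{0,1\}^N\to\{0,1\}$ differs from some Boolean function of at most $L$ coordinates on at most a $C\sum_{|S|>k}\widehat f(S)^2$ fraction of the inputs.*

### 2.2. Proof of Theorem 1.2 from Proposition 2.2

Let $f,g$ be the indicators of the families, with means $\alpha,\beta$. Put $\lambda(\varnothing)=1$, and $\lambda(G)=-(-1)^{|G|}\mu(G)$ for $G\neq\varnothing$.

*Proof (Upper bound).* Lemma 2.1, Cauchy–Schwarz, and Parseval give
$$M\alpha\beta=\sum_G\lambda(G)\widehat f(G)\widehat g(G)\le\sum_G|\widehat f(G)||\widehat g(G)|\le\sqrt{\alpha\beta}.\tag{1}$$
Hence $\alpha\beta\le M^{-2}$, and conjunctions attain this bound. ∎

*Proof (Uniqueness).* If $\alpha\beta=M^{-2}$, then (1) is tight. So $\widehat f$ and $\widehat g$ have the same support, and $|\lambda|=1$ on it. Let $S$ be an inclusion-maximal graph in this support.

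However we fix the coordinates outside $S$, the restrictions of $f$ and $g$ have top Fourier coefficients $\widehat f(S)$ and $\widehat g(S)$, which are nonzero. Thus every assignment $z$ outside $S$ extends to a member of each family. Extensions of $z$ and of its complement $\bar z$ agree only within $S$, so $S$ is not $q$-colorable. By (b), $S$ is a copy of $K_t$.

Removing an edge from $S$ and adding at most one edge outside $S$ gives a $q$-colorable graph. So if $z'$ differs from $z$ in at most one coordinate, every extension of $z'$ in $\mathcal F_1$ agrees on all of $S$ with every extension of $\bar z$ in $\mathcal F_2$. Since the hypercube is connected, all members of both families have the same intersection with $S$. Both families therefore equal the same conjunction. ∎

*Proof (Stability).* By enlarging $C_t$, we may assume that $\epsilon$ is small. Let $W=\sum_{|G|>k}\widehat f(G)^2$. The identity in (1), Cauchy–Schwarz, and (c) give
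$$(M\alpha\beta)^2\le\beta\sum_G\lambda(G)^2\widehat f(G)^2\le\beta\left(\alpha-\tfrac34W\right).$$
Hence $W\le2\epsilon$, and the same holds for $g$. By Theorem 2.3, $f$ and $g$ are $O(\epsilon)$-close to Boolean functions $f'$ and $g'$ of a common set $J$ of at most $2L$ coordinates.

Let $u,u'$ be assignments to $J$ with $f'(u)=g'(u')=1$. For small $\epsilon$, both $f(u,\cdot)$ and $g(u',\cdot)$ have mean greater than $1/2$. So $f(u,z)=g(u',\bar z)=1$ for some $z$, and $u,u'$ agree on a non-$q$-colorable graph. Thus $f',g'$ are themselves cross-$t$-chromatic-agreeing.

The product $\mathbb Ef'\,\mathbb Eg'$ is a multiple of $2^{-4L}$ and is within $O(\epsilon)$ of $M^{-2}$. For small $\epsilon$ it therefore equals $M^{-2}$. By uniqueness, $f'=g'$ is the indicator of a $K_t$-conjunction. ∎

## 3. How to build admissible functions

We attach the following parameters to a graph $G$. A *cut* is the set of bichromatic edges of a 2-coloring, and a *block* is a bridge or a maximal 2-connected subgraph.

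- $r$ is the *rank* of $G$, the number of edges in a spanning forest.
- $m$ is the number of bridges.
- $H$ is $G$ with its bridges removed, and $h=r-m$ is its rank.
- $n_i$ is the number of $i$-edge cuts of $H$.

Write $r_C,m_C,h_C$ for the corresponding parameters of a component $C$ of $G$, and set
$$\pi=\sum_C\binom{r_C+1}2,\qquad \Pi=\sum_C\binom{h_C+1}2.$$
Thus $\pi$ counts the pairs of vertices joined by a path, and $|G|\le\pi\le\binom{r+1}2$.

A cut of $G$ is the union of a cut of $H$ and a set of bridges. The cuts of $H$ form an $h$-dimensional vector space over $\mathbb F_2$, and at most half of them have odd size. Hence
$$n_2+n_3\le2^h,\qquad n_3\le2^{h-1}.\tag{2}$$

A *pattern* is a $q$-coloring considered up to adding a constant on each component of $G$. It is specified by freely choosing the color differences along a spanning forest. So there are $q^r$ patterns, and a uniformly random pattern is independent on distinct blocks. For any property of graphs, $q^{-r}$ times the number of patterns for which $G_\varphi$ has that property is admissible.

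Let $\varphi$ be uniform and put $\sigma_v=e^{2\pi i\varphi(v)/q}$. Given $G_\varphi=\varnothing$, the components of $G$ receive independent uniform colors. Therefore
$$\mathbb E\Big[\mathbf 1_{G_\varphi=\varnothing}\sum_{u<v}\operatorname{Re}\sigma_u\overline{\sigma_v}\Big]=q^{-r}\pi,\tag{3}$$
and $q^{-r}\pi$ is admissible. This is the familiar link between spin correlations and connectivity in the Potts model [6]. The next identity is equally familiar from the high-temperature expansion of the Ising model.

**Lemma 3.1.** *Let $\iota(G)$ be the indicator that $G$ has exactly four vertices of odd degree. Then $\iota$ is admissible for $q=2$.*

*Proof.* We have $(-1)^{|G_\varphi|}=\prod_v\sigma_v^{\deg v}$. So $\mathbb E\big[(-1)^{|G_\varphi|}\prod_{v\in U}\sigma_v\big]$ is the indicator that $U$ is the set of odd-degree vertices. Sum over $|U|=4$. ∎

**Lemma 3.2.** *The function $3^{-r}(\Pi+2n_2)$ is admissible for $q=3$.*

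*Proof.* For an edge $e=uv$, write $\sigma_e=\sigma_u+\sigma_v$. In both weights below, a term involving two different components averages to zero, as we see by rotating the colors of one component.

First use the weight $\sum_w\operatorname{Re}\sigma_w\overline{\sigma_e}$ when $G_\varphi=\{e\}$, and zero otherwise. Each bridge $e$ arises from two patterns, and each vertex $w$ of its component contributes $1/2$. The expectation is $3^{-r}\sum_Cm_C(r_C+1)$. Since $3^{-r}m$ is admissible, so is $3^{-r}\sum_Cm_Cr_C$.

Next use the weight $\operatorname{Re}\sigma_e\overline{\sigma_{e'}}$ when $G_\varphi=\{e,e'\}$. It is $1$ if the edges carry the same pair of colors, and $-1/2$ otherwise. A two-edge cut of $H$ arises from two patterns, both of weight $1$. Two bridges in one component arise from four patterns, of weights $1,1,-\frac12,-\frac12$. The expectation is $3^{-r}\big(2n_2+\sum_C\binom{m_C}2\big)$.

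Now combine these two functions with (3), using
$$\binom{h_C+1}2=\binom{r_C+1}2-m_Cr_C+\binom{m_C}2.\qquad∎$$

The last ingredient will lower $\mu$ on four-edge forests without changing it on bridgeless graphs. Let $\ell(S)$ be the number of *pendant* edges of a forest $S$, meaning edges that contain a leaf.

**Lemma 3.3.** *Let $q=3$. There is a function $Z$ such that $3^{-r}Z$ is admissible and $Z=30$ on four-edge forests. It has the form $Z(G)=\sum z(e,S)$, summed over the four-edge forests $S\subseteq G$ and pendant edges $e$ of $S$ such that $e$ is a bridge of $G$ and $S-e$ is a cut of $G$. The terms are nonnegative, and*
$$z(e,S)\le\begin{cases}30/\ell(S)&\text{if }r=4,\\15&\text{if }r\le5,\\17&\text{always.}\end{cases}$$
*Consequently,*
$$0\le Z\le17\Big(4\binom m4+m(m-1)n_2+mn_3\Big),\tag{4}$$
*where $17$ may be replaced by $15$ if $r\le5$.*

*Proof.* Let $S\subseteq K_n$ be a four-edge forest with $\kappa$ components, not counting isolated vertices. It has $4+\kappa$ vertices. Define a random coloring $\varphi_S$ by the following uniform choices.

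1. Choose a pendant edge $e$ and a leaf $v$ on it, and give $v$ color $0$.
2. Choose one of the $2^\kappa$ proper colorings of the other vertices of $S$ with colors $1,2$.
3. Color the remaining vertices independently.

Set $Z(G)=30\cdot3^{r-4}\sum_S\mathbb P[G_{\varphi_S}=S]$. Then $3^{-r}Z$ is admissible.

Condition on $v$, and suppose that $G_{\varphi_S}=S$ is possible. On that event the components of $G-S$ are monochromatic, so the one containing $v$ contains no other vertex of $S$. Hence $e$ is a bridge. Recoloring this component with the color of the other end of $e$ shows that $S-e$ is a cut.

Suppose that $S$ meets $j$ components of $G$. Each of these can be colored in exactly two ways consistent with the event, and each of the other $n-r-j$ components in three ways. So the conditional probability is
$$2^j3^{n-r-j}\cdot2^{-\kappa}3^{-(n-4-\kappa)}=(3/2)^{\kappa-j}3^{4-r}.$$
If $G=S$, every leaf is possible and $j=\kappa$, so $Z=30$. In general, the contribution $z(e,S)$ of the pair $(e,S)$ satisfies
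$$z(e,S)\le\frac{30}{\ell(S)}\Big(\frac32\Big)^{\kappa-j},\qquad\text{where }\kappa-j\le\min(\kappa-1,\,r-4).$$

For $\kappa=1,2,3,4$ we have $\ell(S)\ge2,3,4,4$ respectively. This gives the stated bounds unless $\kappa=4$ and $j=1$. In that case $r\ge7$, and at most one end of $e$ is a possible choice of $v$. This halves the bound, to less than $13$.

Finally, for each bridge $e$ there are $\binom{m-1}3+(m-1)n_2+n_3$ three-edge cuts avoiding $e$. This gives (4). ∎

## 4. Two feasible dual solutions

### 4.1. The case $t=3$

Let $s$ be the number of cuts of $G$ that consist of two disjoint edges. Define
$$\boxed{\ \mu=2^{-r}A+\tfrac38\,\iota,\qquad A=7-\pi-4m+3s.\ }$$
This is admissible by (3) and Lemma 3.1, and $\mu(\varnothing)=7$. Assume from now on that $G\neq\varnothing$.

**Lower bound.** We have $A\ge7-\binom{r+1}2-4r$. This is at least $-2^r$ for $r\le2$, and greater than $-2^r$ for $r\ge5$. For $r\in\{3,4\}$ it equals $-2^r-3$, and there are three cases.

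- If $G$ has a cycle, then $m\le r-2$, so $A\ge-2^r+5$.
- If $G$ is a forest other than a star, then $s\ge1$, so $A\ge-2^r$.
- If $G$ is a star, then $\iota=1$, which makes up the deficit.

Thus $\mu\ge-1$, strictly so when $G$ has a cycle and $r\ge3$.

**Upper bound.** We first show that $s(H)\le\pi(H)-|H|$. Let $\{ab,cd\}$ be a cut of $H$ consisting of disjoint edges, with $a,c$ on the same side. Then $ad$ and $bc$ are nonadjacent pairs in one component of $H$. Conversely, given the pair $ad$, fix two edge-disjoint $a$–$d$ paths in $H$. A cut giving rise to $ad$ consists of the first edge of one path and the last edge of the other. So each cut gives two pairs and each pair comes from at most two cuts, as required.

Since $s\le s(H)+\binom m2$ and $\pi\ge\pi(H)+m$, we obtain $A\le A_1+A_2$, where
$$A_1=7+h(h+1)-3|H|,\qquad A_2=3\binom m2-5m<2^{m-2}.$$

If $G$ is a single edge, then $\mu=1$. If $G$ is a forest with $m\ge2$, then $A\le7+A_2\le2^{m-1}$, so $\mu\le7/8$.

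Otherwise $h\ge2$ and $|H|\ge h+1$. Thus $A_1\le h^2-2h+4\le2^h$, and the last inequality is strict for $h>2$.

- If $m\ge1$, then $\mu\le2^{-m}+2^{-h-2}+\frac38\le\frac{15}{16}$.
- If $m=0$ and $\iota=0$, then $\mu\le1$, with equality only for the triangle.
- If $m=0$ and $\iota=1$, summing degrees gives $|H|\ge h+3$. So $A\le h^2-2h-2\le2^{h-1}$ and $\mu\le7/8$.

This proves (b). Property (c) follows because $A=O(r^2)$ and $r\to\infty$ as $|G|\to\infty$. ∎

### 4.2. The case $t=4$

Write $K_4^-$ for $K_4$ minus an edge. We use four more parameters.

- $\tau$ is the number of blocks that are triangles. Note that $\tau\le h/2$.
- $p$ is the number of patterns of $H$ for which $H_\varphi$ has four edges and contains a triangle.
- $d$ is the number of patterns of $H$ for which $H_\varphi\cong K_4^-$.
- $Y$ is the number of patterns of $G$ for which $G_\varphi$ has rank four and contains a cycle.

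Put
$$F(m)=63-60m+48\binom m2,\qquad X=-13\Pi-2n_2-9\tau+6p-d,$$
and define
$$\boxed{\ 3^r\mu=F(m)+X+24m\tau+\tfrac32Y-Z.\ }$$
The terms $Y$ and $Z$ vanish when $r\le3$. They are there to repair a few graphs of rank four.

To see that $\mu$ is admissible, weight the patterns of $G$ as follows.

| $G_\varphi$ | number of patterns | weight |
|---|---|---|
| empty | $1$ | $63$ |
| one edge | $2m$ | $-30$ |
| two edges | $2n_2+4\binom m2$ | $12$ |
| a triangle | $2\tau$ | $-9/2$ |
| a triangle and one more edge | $p+4m\tau$ | $6$ |
| $K_4^-$ | $d$ | $-1$ |
| rank four, with a cycle | $Y$ | $3/2$ |

Subtracting $13(\Pi+2n_2)+Z$ from the total weight gives $3^r\mu$, so Lemmas 3.2 and 3.3 apply. (The weights $63,-30,12,6$ also appear in [1].) Clearly $\mu(\varnothing)=63$.

Table 1 lists every possibility for $H$ with $h\le4$. It contains the empty graph, the fourteen 2-connected graphs on at most five vertices, and the union of two triangular blocks. In the last case, $X$ depends on whether the two triangles lie in the same component of $G$.

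| $h$ | $H$ | $n_2$ | $n_3$ | $p$ | $d$ | $X$ | $Y$ |
|---|---|---|---|---|---|---|---|
| 0 | $\varnothing$ | 0 | 0 | 0 | 0 | $0$ | $0$ |
| 2 | $K_3$ | 3 | 0 | 0 | 0 | $-54$ | $8\binom m2$ |
| 3 | $C_4$ | 6 | 0 | 0 | 0 | $-90$ | $12m$ |
| 3 | $K_4^-$ | 2 | 4 | 8 | 2 | $-36$ | $28m$ |
| 3 | $K_4$ | 0 | 4 | 0 | 12 | $-90$ | $36m$ |
| 4 | two triangles | 6 | 0 | 0 | 0 | $-160$ or $-108$ | $\ge28$ |
| 4 | $C_5$ | 10 | 0 | 0 | 0 | $-150$ | $\ge10$ |
| 4 | $K_{2,3}$ | 3 | 8 | 0 | 0 | $-136$ | $\ge22$ |
| 4 | $K_5-P_4$ | 4 | 6 | 6 | 0 | $-102$ | |
| 4 | $K_5-P_3$ | 2 | 4 | 4 | 0 | $-110$ | |
| 4 | $K_5-K_3$ | 3 | 0 | 0 | 0 | $-136$ | |
| 4 | $K_5-(P_2\sqcup P_1)$ | 1 | 6 | 0 | 2 | $-134$ | |
| 4 | $K_5-P_2$ | 1 | 2 | 0 | 2 | $-134$ | |
| 4 | $K_5-(P_1\sqcup P_1)$ | 0 | 4 | 0 | 0 | $-130$ | |
| 4 | $K_5-P_1$ | 0 | 2 | 0 | 0 | $-130$ | |
| 4 | $K_5$ | 0 | 0 | 0 | 0 | $-130$ | |

*Table 1. Here $P_i$ is the path with $i$ edges. Where $Y$ is blank, we need no lower bound beyond $Y\ge0$.*

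For larger graphs, rough bounds on $X$ suffice.

**Lemma 4.1.** *We always have $X\le0$. Moreover, $X\le-90$ if $h\in\{4,5\}$, and $X\ge-282\cdot2^{h-5}$ if $h\ge5$.*

*Proof.* The quantities $n_2,\tau,p,d$ are additive over the blocks $B$ of $H$, and $\Pi$ is superadditive. So $X\le\sum_BX(B)$. We will use the following observation twice. If $v$ is the only vertex of its color that is incident with $B_\varphi$, then all edges of $B$ at $v$ are bichromatic, since otherwise $v$ would be a cut vertex of $B$.

By Table 1, both upper bounds follow once we show that $X(B)\le-99$ for each block $B$ of rank $\rho\ge5$. Call a vertex an *ear* if it has exactly two neighbors in $B$ and they are adjacent. Let $j$ be the number of ears.

Suppose that $B_\varphi$ is a triangle $abc$ together with an edge $e$, where the color of $b$ does not appear on $e$. By the observation, $b$ is an ear. As $B$ is 2-connected and is not a triangle, some $a$–$c$ path avoids the edges of the triangle. In particular $a,c$ are not ears, so $j\le\rho-1$.

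The edge $e$ lies on every such path. A shortest such path either has length two or contains no ear, so it has at most $\max(2,\rho-j)$ edges. Each choice of $b$ and $e$ gives at most two patterns. Hence
$$6p(B)\le\max_{j\le\rho-1}12j\max(2,\rho-j)\le\max\big(24(\rho-1),\,3\rho^2\big)\le13\binom{\rho+1}2-99,$$
as needed.

For the lower bound, suppose that $B_\varphi\cong K_4^-$ in a block of rank $\rho\ge3$. By the observation, both ends of its middle edge have degree three in $B$. That edge therefore determines $B_\varphi$, and accounts for two patterns. There are at most $\frac32(\rho+1)$ such edges, so $d(B)\le3(\rho+1)\le4\rho$. It follows that $9\tau+d\le\frac92h$, and (2) gives
$$-X\le13\binom{h+1}2+2^{h+1}+\tfrac92h.$$
The right side is $281.5$ at $h=5$, and it at most doubles when $h$ increases by one. ∎

We now verify (b). The values $F(0),\dots,F(7)$ are
$$63,\ 3,\ -9,\ 27,\ 111,\ 243,\ 423,\ 651.$$
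For $m\ge8$ we have $0<F(m)<3^m$ and $68\binom m4<3^m$. Therefore
$$F(m)\le3^m\quad(m\ne0,4),\qquad F(m)-68\binom m4\ge-3^m\quad(m\ge0).\tag{5}$$

**Forests.** Here $3^m\mu=F(m)-Z$. For $m=4$ this is $111-30=81$. For all other $m\ge1$, (4) and (5) give $|\mu|\le1$. From now on $G$ has a cycle, so $m\le r-2$.

**Graphs with $h\le3$ and $r\le5$.** Table 1 gives the following values of $3^r\mu+Z$. Upper bounds on $Z$ are in parentheses.

| $H$ | $r=2$ | $r=3$ | $r=4$ | $r=5$ |
|---|---|---|---|---|
| $K_3$ | $9$ | $-27$ | $-3\ \ (70)$ | $81\ \ (270)$ |
| $C_4$ | | $-27$ | $-69\ \ (0)$ | $-63\ \ (180)$ |
| $K_4^-$ | | $27$ | $9\ \ (60)$ | $39\ \ (180)$ |
| $K_4$ | | $-27$ | $-33\ \ (40)$ | $9\ \ (120)$ |

The bounds on $Z$ come from (4), except for $70$ and $40$, which use $z(e,S)\le30/\ell(S)$.

- If $H=K_3$ and $m=2$, each relevant forest $S$ consists of both bridges and two edges of the triangle. Some vertex of the triangle meets neither bridge, and it is a leaf in two of these three forests. In those two, at most two thirds of the pendant edges are bridges of $G$. So $Z\le30+20+20$.
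- If $H=K_4$ and $m=1$, each of the at most four relevant forests contains a three-edge star, so $\ell(S)\ge3$. So $Z\le40$.

In every case $|\mu|\le1$, strictly so for $H=K_4$ and $m\ge1$. The graphs in the other rows are 3-colorable.

**Upper bound for the remaining graphs.** We discard the term $-Z$.

If $r=h=4$, then $81\mu\le63+X+\frac32\cdot80\le81$ by Table 1. The last inequality is strict except for $K_5-P_4$, which is 3-colorable.

For $r\ge5$, fix a spanning forest. A pattern counted by $Y$ makes at most four of its edges bichromatic. So
$$Y\le211\ \ (r=5),\qquad Y\le473\ \ (r=6),\qquad Y\le\tfrac{939}{2187}\,3^r<0.43\cdot3^r\ \ (r\ge7).$$
If $G$ has a triangle, choose the forest to contain two of its edges. Then $G_\varphi$ has rank at least five whenever the triangle is not monochromatic and at least three other forest edges are bichromatic. In that case
$$Y\le243-8\cdot8=179\ \ (r=5),\qquad Y\le729-8\cdot48=345\ \ (r=6).$$
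We combine these bounds with Lemma 4.1, noting that $\tau=0$ and $X\le-13\Pi$ if $G$ is triangle-free.

- *$r=5$, $h\ge4$, no triangle.* Then $H$ is a single block, so $F(m)+X\le-127$. Thus $3^r\mu\le-127+\frac32\cdot211<243$.
- *$r=5$, $h\ge4$, with a triangle.* Then $F(m)+24m\tau\le63$. Thus $3^r\mu\le63-90+\frac32\cdot179<243$.
- *$r=6$, no triangle.* Then $m\le3$ and $\Pi\ge6$. Thus $3^r\mu\le63-78+\frac32\cdot473<729$.
- *$r=6$, with a triangle.* Then $F(m)+24m\tau\le207$. Thus $3^r\mu\le207+\frac32\cdot345<729$.
- *$r\ge7$.* Then $F(m)\le3^{r-2}$ and $24m\tau\le12mh\le3r^2\le3^{r-2}$. Thus $\mu\le\frac29+\frac32\cdot0.43<1$.

**Lower bound for the remaining graphs.** If $h=4$ and $m\le1$, then Table 1 and (4) give
$$81\mu=63+X+\tfrac32Y\ge-73\quad(m=0),$$
$$243\mu\ge3+X+\tfrac32Y-15n_3\ge-221\quad(m=1).$$
If $h\ge5$ and $m=0$, then $3^h\mu\ge63-282\cdot2^{h-5}>-3^h$.

This leaves $r\ge6$ and $m\ge1$. Discarding $Y$ and using (4) and (5), we get
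$$3^h\mu\ge-1+3^{-m}(X+24m\tau)-E,\qquad E=17\cdot3^{-m}\big(m(m-1)n_2+mn_3\big).$$
For $m\ge2$ we have $E\le\frac{34}9(n_2+n_3)$. Together with (2), this gives $E\le\frac{34}9\,2^h$ for all $m\ge1$.

- If $h=2$, then $m\ge4$. So $X+24m\tau>0$ and $9\mu\ge-1-\frac{68}9>-9$.
- If $h=3$, then $m\ge3$ and $n_2+n_3\le6$. So $27\mu\ge-1-\frac{10}3-\frac{68}3=-27$. This is strict for $H=K_4$, where $n_2+n_3=4$.
- If $h=4$, then $m\ge2$. So $81\mu\ge-1-\frac{160}9-\frac{544}9>-81$.
- If $h\ge5$, then $3^h\mu\ge-1-(94+121)\,2^{h-5}>-3^h$.

This proves (b). Finally, $X=O(2^r)$, $Y=O(r^4)$, and $Z=O(r^22^r)$. So $\mu\to0$ as $|G|\to\infty$, uniformly in $n$. This gives (c), and completes the proofs of Proposition 2.2 and Theorem 1.2. ∎

## 5. From agreeing families to intersecting families

*Proof of Theorem 1.1.* Cross-$K_t$-intersecting families are cross-$t$-chromatic-agreeing, so Theorem 1.2 applies. In the equality case, and in the stability statement for small $\epsilon$, each family contains more than half of a common conjunction $\mathcal T$.

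There are then $G_1\in\mathcal F_1\cap\mathcal T$ and $G_2\in\mathcal F_2\cap\mathcal T$ that are complementary outside the clique defining $\mathcal T$. Their intersection is the subgraph of that clique prescribed by $\mathcal T$. It contains a $K_t$, so $\mathcal T$ is an umvirate. Larger values of $\epsilon$ are covered by increasing $C_t$. ∎
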